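\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
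\newcommand{\eps}{\varepsilon}

\title[Euler solutions with an elliptic combination of measure derivatives]{Energy conservation for bounded Euler solutions with an elliptic combination of measure derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bounded weak solutions to the incompressible Euler equations for which a fixed family $A(Du)$ of linear combinations of first derivatives is a Radon measure. In dimensions two and three we prove local energy conservation whenever $A$ is elliptic on divergence-free fields. We also show that ellipticity is necessary and sufficient for the Duchon--Robert flux of every such field to vanish on average over scales. In higher dimensions the same holds under an additional cancellation condition. The known theorems in $BV$ and $BD$ are particular cases. In any dimension $d$ it is enough to control the longitudinal derivatives in $2d-2$ generic directions, and for the flux this number is optimal.
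\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open, with $d\ge2$. We consider the incompressible Euler system
\begin{equation}\label{E}\tag{E}
\begin{cases}
\partial_t u+\div(u\otimes u)+\nabla p=f\\
\div u=0
\end{cases}
\qquad\text{in }\Omega\times(0,T),
\end{equation}
with velocity $u\in L^\infty_{x,t}$ and with pressure and force $p,f\in L^1_{x,t}$. For a weak solution, the failure of energy conservation is measured by the Duchon--Robert distribution $\D$ \cite{DR00}, defined by
\[
\partial_t\frac{\abs u^2}{2}+\div\left(u\left(\frac{\abs u^2}{2}+p\right)\right)=-\D+f\cdot u .
\]
De Rosa and Inversi \cite{DRI24} proved that $\D\equiv0$ if the gradient $Du$ is in $L^1_t\mathcal M_x$, that is, if it is a measure on almost every time slice, with total variation integrable in time. Inversi \cite{Inv25} showed that the symmetric gradient $Eu$ is enough. He obtained the same for the antisymmetric gradient, under an additional hypothesis on the blow ups of $u$. In this note we ask which combinations of first derivatives force energy conservation.

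Fix a linear map $A:\R^{d\times d}\to\R^N$, and write $(Du)_{ij}=\partial_ju_i$. We say that $A$ is \emph{elliptic} if
\begin{equation}\label{ell}
A(a\otimes\xi)\neq0\qquad\text{for all }a,\xi\in\R^d\setminus\{0\}\text{ with }a\cdot\xi=0 .
\end{equation}
In other words, no planar vortex sheet is invisible to $A$. In dimensions $d\geq4$ we will also require that
\begin{equation}\label{canc}
\bigcap_{\xi\in L\setminus\{0\}}\{A(a\otimes\xi)\,:\,a\cdot\xi=0\}=\{0\}\qquad\text{for every subspace }L\subset\R^d\text{ of dimension }3 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{t:main}
Let $A$ be elliptic. If $d\ge4$, assume also \eqref{canc}. Let $u\in L^\infty_{x,t}$ be a weak solution to \eqref{E} with $p,f\in L^1_{x,t}$ and $A(Du)\in L^1_t\mathcal M_x$. Then $\D\equiv0$.
\end{theorem}

The gradient, the symmetric gradient and the antisymmetric gradient satisfy both conditions in every dimension. Hence Theorem \ref{t:main} contains the results above, with no hypothesis on blow ups. It also covers many other classes. For $d=3$ the trace-free strain has five components, and it is enough to control the four quantities
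\[
(Eu)_{12},\qquad (Eu)_{13},\qquad (Eu)_{23},\qquad (Eu)_{11}-(Eu)_{22},
\]
or the three components of $\curl(Bu)$ for one positive definite matrix $B$. For $d=2$ the single quantity $\alpha\,\partial_1u_2-\partial_2u_1$ suffices, for any $\alpha>0$. See Section \ref{s:examples}.

Theorem \ref{t:main} follows from a statement about time slices, for which ellipticity is the exact condition. Let $\mathcal K$ be the set of even kernels $\rho\in C^\infty_c(B_1)$ with $\int\rho=1$. For a bounded field $u$, extended by zero outside $\Omega$, the flux at scale $\ell$ is
\begin{equation}\label{flux}
\D_\ell[u](x):=\frac1{4\ell}\int_{B_1}\nabla\rho(z)\cdot\delta_{\ell z}u(x)\abs{\delta_{\ell z}u(x)}^2dz,\qquad\delta_yu(x):=u(x+y)-u(x).
\end{equation}
We denote the logarithmic average of a quantity $g_\ell$ depending on the scale by
\[
\Av_S\,g_\ell:=\frac1S\int_0^Sg_{e^{-s}}\,ds .
\]

\begin{theorem}\label{t:flux}
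Let $A:\R^{d\times d}\to\R^N$ be linear and let $\rho\in\mathcal K$. If $d\geq4$, assume \eqref{canc}. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is elliptic.
\item[(ii)] If $u$ is a bounded divergence-free field on an open set $\Omega$ and $A(Du)$ is a Radon measure, then $\Av_S\norm{\D_\ell[u]}_{L^1(K)}\to0$ as $S\to\infty$, for every compact $K\subset\Omega$.
\item[(iii)] For every such $\Omega$ and $u$, we have $\Av_S\D_\ell[u]\to0$ in $\mathcal D'(\Omega)$ as $S\to\infty$.
\end{enumerate}
\end{theorem}

The $BD$ assumption controls the longitudinal derivative $\partial_e(u\cdot e)$ in every direction $e$, which amounts to $d(d+1)/2-1$ independent quantities. We can determine how many directions are needed.

\begin{corollary}\label{c:long}
Let $d\ge2$. For an open set of full measure of choices of $e_1,\dots,e_{2d-2}\in\R^d$, the following holds. If $u\in L^\infty_{x,t}$ is a weak solution to \eqref{E} with $p,f\in L^1_{x,t}$ and
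\[
\partial_{e_k}(u\cdot e_k)\in L^1_t\mathcal M_x\qquad\text{for }k=1,\dots,2d-2,
\]
then $\D\equiv0$. On the other hand, for any $2d-3$ directions there is a bounded divergence-free field whose longitudinal derivatives in these directions are measures, and whose averaged flux converges to a non-zero measure.
\end{corollary}

Two questions are left open. We do not know whether \eqref{canc} can be dropped for $d\ge4$. Moreover, the field that proves the necessity of ellipticity is not an Euler solution. Thus the sharpness statements concern the flux, and we do not claim that dissipative solutions exist for every non-elliptic $A$.

\subsection{Plan of the paper}
Section \ref{s:background} reviews earlier work and explains the strategy. Section \ref{s:tools} collects the elliptic estimates and constructs the averaged blow ups. The proofs of the results above are in Section \ref{s:proofs}.

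\section{Background and heuristics}\label{s:background}

\subsection{Onsager critical classes}
Energy is conserved in $L^3_tB^\theta_{3,\infty}$ for $\theta>1/3$ \cite{Ey94,CET94,DR00}, and it need not be conserved in $C^\theta$ for $\theta<1/3$ \cite{Is18}. In the critical space $B^{1/3}_{3,\infty}$ the flux is bounded. It vanishes in the closure of the smooth functions, but not for every field in the space \cite{CCFS08}. We refer to \cite{Dr26} for a recent survey. The classes in Theorem \ref{t:main} embed locally in $L^3_tB^{1/3}_{3,\infty}$ by Lemma \ref{l:split}. They contain planar vortex sheets, so they are not covered by these criteria. Energy conservation for classical vortex sheets is due to Shvydkoy \cite{Shv09}.

\subsection{Measure first derivatives}
The proof in $BV$ \cite{DRI24} optimizes the convolution kernel, following Ambrosio \cite{Amb04}. Fields of special bounded deformation were treated in \cite{DRIN26}. The proof in $BD$ \cite{Inv25}, extended to density dependent models in \cite{Inv26}, uses that $\abs{Eu}$-almost every point is a Lebesgue point or a jump point \cite{ACDM97}. Arroyo-Rabasa \cite{AR20} proved this dichotomy for the elliptic operators that admit one-dimensional slicing, and it is conjectured in \cite{ARS} for complex-elliptic operators. General elliptic operators, such as the pair $(\curl,\div)$, belong to neither class. We do not use a pointwise classification of blow ups.

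\subsection{Averaging blow ups over scales}
For an Euler solution the flux converges to $\D$, so its logarithmic averages converge to $\D$ as well. It is therefore enough to understand the blow ups at most scales. Their averaged distribution is invariant under dilations and under moving the base point. This principle is due to M\"orters and Preiss \cite{MP98}; see also Hochman \cite{Ho10}. We prove the version that we need.

As in the theory of measures satisfying a linear PDE \cite{DPR16}, a typical blow up $U$ satisfies $A(DU)=M\mu_U$, with $M$ constant and $\mu_U\ge0$. Let $L$ be the space of variables on which $U$ depends. We show that $\dim L\le1$ in two steps.

First, a differential equation for $\mu_U$ yields a quadratic conservation law at small scales, in the spirit of the propagation of H-measures \cite{Ta90}. The two invariances make its current a constant multiple of $\mu_U$. It follows that $\mu_U$ solves no non-trivial homogeneous equation on $L$. This forces $M$ to lie in the intersection \eqref{canc}, whence $\dim L\le2$.

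Second, if $\dim L=2$, a complex combination of the components of $U$ is a Cauchy transform of $\mu_U$. On average over scales, it is constant on $\mu_U$. We square it and apply the Liouville theorem. Squaring is a classical device for reflectionless measures \cite{TV06,MPV08,JN14}, and we justify it by the double mollification of \cite{Inv25}.

Hence $U$ is a shear flow, and shear flows have no flux. Removing \eqref{canc} by this method would require the second step for general elliptic systems in three or more variables. This is a problem of David--Semmes type; see \cite{NTV14} for the Riesz transform.

\section{Tools}\label{s:tools}

We write $g_\ell=\ell^{-d}g(\cdot/\ell)$ for a kernel $g$, and $u_\ell=u*\rho_\ell$ for a function or a measure $u$. We set $\Gamma(x):=(1+\abs x)^{-d-1}$ and
\[
\cA u:=(A(Du),\div u),\qquad\bA(\xi)a:=(A(a\otimes\xi),a\cdot\xi)\in\R^{N+1}.
\]
Up to the end of Section \ref{s:vanishing} we assume that $A$ is elliptic. This means that $\bA(\xi)$ is injective for $\xi\ne0$. Its left inverse $\bA(\xi)^\dagger:=(\bA(\xi)^T\bA(\xi))^{-1}\bA(\xi)^T$ is then smooth and $(-1)$-homogeneous away from the origin. Condition \eqref{canc} is the cancellation condition of Van Schaftingen \cite{VS13}, imposed on subspaces as in \cite{GRVS21}.

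\subsection{The Duchon--Robert flux}
Let $u$ be as in Theorem \ref{t:main}. Testing \eqref{E} with $u_\ell$, and the mollified equation with $u$, gives the identity of \cite{DR00}
\[
\partial_t(u\cdot u_\ell)+\div\Big((u\cdot u_\ell)u+pu_\ell+p_\ell u+\tfrac12(u\abs u^2)_\ell-\tfrac12u(\abs u^2)_\ell\Big)=f\cdot u_\ell+f_\ell\cdot u-2\D_\ell[u]
\]
at distance greater than $\ell$ from $\partial\Omega$. Since $u$ is bounded and $p,f$ are integrable, we get
\begin{equation}\label{DRlimit}
\D=\lim_{\ell\to0}\D_\ell[u]\qquad\text{in }\mathcal D'_{x,t}.
\end{equation}
A \emph{shear flow} is a field of the form $c+g(x\cdot\nu)$, where $c$ is constant, $\nu\ne0$ and $g\cdot\nu=0$. If $u$ agrees with a shear flow in $B_\ell(x)$, then $z\mapsto\delta_{\ell z}u\abs{\delta_{\ell z}u}^2$ is divergence-free in $B_1$. Hence $\D_\ell[u](x)=0$.

\subsection{Elliptic estimates}
Let $X:=\{U\in L^\infty(\R^d;\R^d):\norm U_{L^\infty}\le1\}$. With the $L^1_{\rm loc}$ topology, $X$ is a Polish space. The next lemma is a form of the locality of the flux in frequency \cite{CCFS08}.

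\begin{lemma}\label{l:split}
Let $w\in X$ have compact support. Assume that $\cA w$ is a finite measure and set $\mu:=\abs{\cA w}$. Then
\begin{equation}\label{besov}
\norm{\delta_yw}_{L^3}^3\le C\abs y\norm\mu\qquad\text{for all }y\in\R^d.
\end{equation}
Moreover, for all $n\in\mathbb N$ and $\ell>0$ we can write $w=w'+w''$ in such a way that, for $\abs y\le\ell$,
\[
\abs{\delta_yw'}\le C_n\,\ell\,\Gamma_\ell*\mu\quad\text{pointwise},\qquad\norm{\delta_yw''}_{L^3}^3\le C2^{-n}\ell\norm\mu .
\]
\end{lemma}

\begin{proof}
Take an even real Schwartz function $\chi$ with $\hat\chi$ compactly supported and equal to $1$ near the origin. Set $\Delta_rw:=(\chi_r-\chi_{2r})*w$. Then $\Delta_rw=r\,\Psi_r*\cA w$, where $\Psi$ is the Schwartz function given by
\[
\hat\Psi(\xi)=-i\,(\hat\chi(\xi)-\hat\chi(2\xi))\,\bA(\xi)^\dagger .
\]
Therefore $\norm{\delta_y\Delta_rw}_{L^1}\le C\min\{r,\abs y\}\norm\mu$, while $\norm{\delta_y\Delta_rw}_{L^\infty}\le C\min\{1,\abs y/r\}$. Interpolating,
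\[
\norm{\delta_y\Delta_{2^j\ell}w}_{L^3}\le C2^{-\abs j/3}(\ell\norm\mu)^{1/3}\qquad\text{for }j\in\mathbb Z,\ \abs y\le\ell .
\]
Since $w=\sum_j\Delta_{2^j\ell}w$ in $L^3$, the choice $\ell=\abs y$ gives \eqref{besov}. Let $w'$ be the sum over $\abs j\le n$. The bound on $w''$ follows by summing over $\abs j>n$. The bound on $w'$ holds because $w'=\ell\,\Psi^n_\ell*\cA w$ for a Schwartz function $\Psi^n$ independent of $\ell$.
\end{proof}

\begin{lemma}\label{l:basic}
Let $U\in X$ be such that $\cA U$ is a Radon measure.
\begin{enumerate}
\item We have $\abs{\cA U(B_r(x))}\le Cr^{d-1}$ for all $x$ and $r$.
\item If $\cA U=0$, then $U$ is constant. If $\partial_e\cA U=0$, then $\partial_eU=0$.
\end{enumerate}
Moreover, the set $X_k:=\{U\in X:\abs{\cA U}(B_R)\le kR^{d-1}\text{ for all }R\ge1\}$ is compact for every $k>0$.
\end{lemma}

\begin{proof}
For (1), test with radial cutoffs that increase to the indicator function of $B_r(x)$. If $\cA U=0$, then $\hat U$ is supported at the origin, so $U$ is a bounded polynomial. If $\partial_e\cA U=0$, it follows that $\delta_{te}U$ is a constant. This constant is additive and bounded in $t$, hence zero. Finally, $X_k$ is closed by lower semicontinuity. For $\zeta\in C_c^\infty(\R^d;[0,1])$ we have
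\begin{equation}\label{leibniz}
\cA(\zeta U)=\zeta\cA U+\bA(\nabla\zeta)U .
\end{equation}
Thus $X_k$ is precompact, by \eqref{besov} and the Riesz--Kolmogorov criterion.
\end{proof}

\subsection{Averaged blow ups}
For $U\in X$ we write $U^{y,\ell}:=U(y+\ell\,\cdot)$, so that $\cA U^{y,\ell}(E)=\ell^{1-d}\cA U(y+\ell E)$. Let $Y$ be the set of non-constant $U\in X$ such that
\[
\div U=0,\qquad\cA U=M_U\,\mu_U\quad\text{for a unit vector }M_U\text{ and a Radon measure }\mu_U\ge0 .
\]
The set $Y$ is Borel and invariant under $U\mapsto U^{y,\ell}$. By Lemma \ref{l:basic}, for $U\in Y$ we have
\begin{equation}\label{growth}
\mu_U\neq0,\qquad\mu_U(B_r(y))\le Cr^{d-1}\quad\text{for all }y\text{ and }r .
\end{equation}
In particular $M_U$ and $\mu_U$ are uniquely determined, and they depend continuously on $U\in Y$ (weakly-$*$ in the case of $\mu_U$).

\begin{definition}
A finite Borel measure $Q$ on $Y$ is a \emph{scale invariant Palm measure} if it is invariant under the dilations $U\mapsto U^{0,\ell}$ and
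\begin{equation}\label{palm}
\iint F(U,y)\,d\mu_U(y)\,dQ(U)=\iint F(U^{y,1},-y)\,d\mu_U(y)\,dQ(U)
\end{equation}
for every Borel function $F\ge0$ on $Y\times\R^d$.
\end{definition}

\begin{proposition}\label{p:construction}
Let $w$ and $\mu$ be as in Lemma \ref{l:split}, and assume $\div w\in L^\infty$. Define measures $Q_S$ on $X$ by
\[
\int G\,dQ_S:=\Av_S\int G(w^{x,\ell})\,d\mu(x).
\]
The family $\{Q_S\}$ is tight. Every limit point as $S\to\infty$ is concentrated on the union of $Y$ and the constants, and its restriction to $Y$ is a scale invariant Palm measure.
\end{proposition}

\begin{proof}
Write $\cA w=m\mu$ with $\abs m=1$. Almost every $x$ is a Lebesgue point of $m$ with respect to $\mu$. At such a point $\mu(B_r(x))\le2\abs{\cA w(B_r(x))}\le Cr^{d-1}$ for small $r$. Since $\mu$ is finite,
\[
k(x):=\sup_{r>0}r^{1-d}\mu(B_r(x))<\infty .
\]
Thus $w^{x,\ell}\in X_k$ for all $\ell$ whenever $k\geq k(x)$, which proves tightness.

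We keep track of the polar by considering the distribution of the pair $(w^{x,\ell},m(x))$ on $X\times\mathbb S^N$. Along a further subsequence it converges to a measure $\tilde Q$. A dilation shifts the interval $[0,S]$ in the definition of $\Av_S$ by a fixed amount, so $\tilde Q$ is invariant under dilations of the first variable. Since $\abs{\div w^{x,\ell}}\le C\ell$, we have $\div U=0$ for $\tilde Q$-almost every $(U,M)$.

For $0\le\phi\in C^\infty_c(B_R)$, the function $(U,M)\mapsto\dist(\langle\cA U,\phi\rangle,[0,\infty)M)$ is bounded and continuous. Its value at $(w^{x,\ell},m(x))$ is at most
\[
\norm\phi_{L^\infty}\ell^{1-d}\int_{B_{R\ell}(x)}\abs{m-m(x)}\,d\mu ,
\]
which tends to $0$ for $\mu$-almost every $x$. Hence this function vanishes $\tilde Q$-almost everywhere. Using a countable dense family of functions $\phi$, we infer that $\cA U$ is $M$ times a non-negative measure. So either $U$ is constant, or $U\in Y$ and $M=M_U$.

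To prove \eqref{palm}, take $F(U,y)=\phi(y)\,g(\langle U,\psi_1\rangle,\dots,\langle U,\psi_n\rangle)$, with $g$ smooth and $\phi,\psi_i$ test functions. Both $y\mapsto F(U,y)$ and $y\mapsto F(U^{y,1},-y)$ are test functions. Pairing them with $M\cdot\cA U$ defines two bounded continuous functions of $(U,M)$. We evaluate these at $(w^{x,\ell},m(x))$ and integrate in $d\mu(x)$. The results are
\[
\ell^{1-d}\iint F\Big(w^{x,\ell},\frac{x'-x}\ell\Big)\,m(x)\cdot m(x')\,d\mu(x')\,d\mu(x)
\]
and the same expression with $x$ and $x'$ exchanged, so they agree. Passing to the limit gives \eqref{palm} for such $F$. Both sides of \eqref{palm} define measures that are finite on each $Y\times B_R$, by \eqref{growth}. The functions $F$ above form a multiplicative class generating the Borel $\sigma$-algebra, so the two measures coincide.
\end{proof}

The next lemma says that averages over scales do not depend on the base point.

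\begin{lemma}\label{l:ergodic}
Let $Q$ be a scale invariant Palm measure and let $H$ be a bounded Borel function on $Y$. There is a bounded Borel function $\bar H$ with $\int\bar H\,dQ=\int H\,dQ$ such that, for $Q$-almost every $U$,
\[
\lim_{S\to\infty}\Av_SH(U^{y,\ell})=\bar H(U)\qquad\text{for $y=0$ and for $\mu_U$-almost every }y .
\]
\end{lemma}

\begin{proof}
Let $Z\subset Y$ be Borel. Applying \eqref{palm} to $F(U,y)=\mathbf 1_Z(U)$ and recalling that $\mu_U\ne0$, we get
\begin{equation}\label{null}
Q(Z)=0\quad\Longleftrightarrow\quad\mu_U(\{y:U^{y,1}\in Z\})=0\ \text{ for $Q$-almost every }U .
\end{equation}
Set $\bar H(U):=\limsup_{S\to\infty}\Av_SH(U^{0,\ell})$. This function is Borel and invariant under dilations. By the Birkhoff ergodic theorem, the upper limit is a limit $Q$-almost everywhere, and $\int\bar H\,dQ=\int H\,dQ$. By \eqref{null}, for $Q$-almost every $U$ the limit also exists at $U^{y,1}$ for $\mu_U$-almost every $y$. It remains to compare $\bar H(U^{y,1})$ with $\bar H(U)$. Define
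\[
I_r(U):=r^{1-d}\int_{B_r}\abs{\bar H(U^{y,1})-\bar H(U)}\,d\mu_U(y).
\]
We have $I_r(U)=I_1(U^{0,r})$, so $\int I_r\,dQ$ does not depend on $r$. For every $U\in Y$, the Besicovitch differentiation theorem and \eqref{growth} give $I_r(U^{y,1})\to0$ as $r\to0$, for $\mu_U$-almost every $y$. By \eqref{null}, $I_r\to0$ $Q$-almost everywhere. Since $I_r$ is uniformly bounded, $\int I_r\,dQ=0$ for every $r$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Rigidity of averaged blow ups}
Throughout this subsection $Q$ is a scale invariant Palm measure. For $U\in Y$ we set
\[
L_U:=\{e\in\R^d:\partial_eU=0\}^\perp=\{e\in\R^d:\partial_e\mu_U=0\}^\perp .
\]
The two spaces agree by Lemma \ref{l:basic}.

\begin{proposition}\label{p:poly}
For $Q$-almost every $U$, every real homogeneous polynomial $P$ with $P(\partial)\mu_U=0$ vanishes on $L_U$.
\end{proposition}

\begin{proof}
Let $\mathcal I_n(U)$ be the space of real $n$-homogeneous polynomials $P$ with $P(\partial)\mu_U=0$. We claim that, for $Q$-almost every $U$ and all $n\ge1$,
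\begin{equation}\label{claim}
P\in\mathcal I_n(U),\quad e\in L_U\qquad\Longrightarrow\qquad\partial_eP\in\mathcal I_{n-1}(U).
\end{equation}
Applying \eqref{claim} $n$ times gives $n!\,P(e)\,\mu_U=0$, which proves the proposition.

The conclusion of \eqref{claim} is bilinear in $(P,e)$. Hence we may fix $n$, an $n$-homogeneous polynomial $P_0$ and a vector $e_0$, and prove it when $P$ and $e$ are the orthogonal projections of $P_0$ and $e_0$ onto $\mathcal I_n(U)$ and $L_U$. Then $P$ and $e$ are bounded Borel functions of $U$, invariant under $U\mapsto U^{y,\ell}$. The same is true of
\[
q:=\partial_eP,\qquad\kappa:=q(\partial)\gamma,\qquad k:=(Pq)(\partial)(\gamma*\gamma),\qquad\text{where }\gamma(x):=e^{-\abs x^2}.
\]

\textsc{Step 1: a conservation law.}
The function $H(U):=\int z\,k(z)\,d\mu_U(z)\in\R^d$ is bounded by \eqref{growth}, and
\[
H(U^{y,\ell})=\ell^{-d}\int(z-y)\,k\Big(\frac{z-y}\ell\Big)\,d\mu_U(z).
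\]
The kernel $k$ is odd and $k_\ell*\mu_U=0$ for every $\ell$. Thus, for any test function $\phi$,
\[
\ell^{-d}\iint k\Big(\frac{z-y}\ell\Big)(\phi(z)-\phi(y))\,d\mu_U(z)\,d\mu_U(y)=0 .
\]
If $K$ is the support of $\phi$, then
\[
\abs{\phi(z)-\phi(y)-\nabla\phi(y)\cdot(z-y)}\le C\abs{z-y}^2(\mathbf 1_K(y)+\mathbf 1_K(z)).
\]
Using \eqref{growth}, we obtain
\[
\abs{\int\nabla\phi(y)\cdot H(U^{y,\ell})\,d\mu_U(y)}\le C\ell\,\mu_U(K).
\]
We average over scales and apply Lemma \ref{l:ergodic} to each component of $H$. For $Q$-almost every $U$ this gives $\bar H(U)\cdot\nabla\mu_U=0$, that is $\bar H(U)\perp L_U$. In particular $e\cdot\bar H(U)=0$. Since $e$ is invariant under dilations, Lemma \ref{l:ergodic} applied to $e\cdot H$ yields
\begin{equation}\label{zeromean}
\int e\cdot H\,dQ=0 .
\end{equation}

\textsc{Step 2: positivity.}
For a polynomial $R$ and a Schwartz function $\eta$ we have
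\[
(e\cdot z)R(\partial)\eta=R(\partial)\big((e\cdot z)\eta\big)-(\partial_eR)(\partial)\eta .
\]
Take $R=Pq$ and $\eta=\gamma*\gamma$, so that $\partial_eR=q^2+P\,\partial_eq$. The terms containing the factor $P(\partial)$ integrate to zero against $\mu_U$. Since $\kappa(-x)=(-1)^{n-1}\kappa(x)$, we find
\[
e\cdot H(U)=-\int\kappa*\kappa\,d\mu_U=(-1)^n\int\kappa\,g_U\,dx,\qquad\text{where }g_U:=\kappa*\mu_U .
\]
Let $\omega_U:=\Gamma*\mu_U$. This function is positive and bounded, and $\abs{g_U}\le C\omega_U$. Define
\[
F(U,y):=\int\kappa(x)\,\Gamma(x-y)\,\frac{g_U(x)}{\omega_U(x)}\,dx .
\]
Since $\abs{F(U,y)}\le C\Gamma(y)$, we may use $F$ in \eqref{palm}. A change of variables gives
\[
F(U^{y,1},-y)=\int\kappa(x-y)\,\Gamma(x)\,\frac{g_U(x)}{\omega_U(x)}\,dx .
\]
Therefore \eqref{zeromean} and \eqref{palm} imply
\[
0=\iint\kappa\,g_U\,dx\,dQ=\iint\Gamma\,\frac{g_U^2}{\omega_U}\,dx\,dQ .
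\]
Hence $\gamma*(q(\partial)\mu_U)=g_U=0$ for $Q$-almost every $U$. As $\hat\gamma$ has no zeros, $q(\partial)\mu_U=0$. This proves \eqref{claim}.
\end{proof}

In two variables, an elliptic system that can be solved with a fixed polar contains a Cauchy--Riemann equation.

\begin{lemma}\label{l:CR}
Let $U\in Y$ with $\dim L_U=2$, and let $(x_1,x_2)$ be coordinates on $L_U$ with respect to an orthonormal basis $e_1,e_2$. Assume that $M_U\in\im\bA(\xi)$ for all $\xi\in L_U\setminus\{0\}$. Then there are $b\in\C^d$ and $\lambda\in\C\setminus\R$ such that
\[
(\partial_1+\lambda\partial_2)(b\cdot U)=\mu_U .
\]
\end{lemma}

\begin{proof}
We regard $U$ and $\mu_U$ as objects on $L_U=\R^2$. By \eqref{growth}, $\mu_U(B_R)\le CR$ there. Set $a(\xi):=\bA(\xi)^\dagger M_U$, so that $\bA(\xi)a(\xi)=M_U$. With $B:=\bA(e_1)^\dagger\bA(e_2)$ and $c:=a(e_1)\ne0$, we get
\[
(\xi_1I+\xi_2B)\,a(\xi)=c\qquad\text{for }\xi\in\R^2\setminus\{0\}.
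\]
Let $V$ be the complex span of $c,Bc,B^2c,\dots$. Outside finitely many lines, $\xi_1I+\xi_2B$ is invertible and maps $V$ onto itself, so $a(\xi)\in V$. By continuity this holds for every $\xi\ne0$.

Choose an eigenvector of the transpose of $B|_V$, and extend it to a linear form on $\C^d$. We obtain $b\in\C^d$, not annihilating $V$, and $\lambda\in\C$ such that $b\cdot Bv=\lambda\,b\cdot v$ for all $v\in V$. By the definition of $V$ we have $b\cdot c\ne0$, and we normalize $b\cdot c=1$. Then
\[
(\xi_1+\lambda\xi_2)\,b\cdot a(\xi)=1\qquad\text{for all }\xi\in\R^2\setminus\{0\},
\]
which shows that $\lambda$ is not real.

Away from the origin, $i\hat U=a(\xi)\hat\mu_U$. Thus the Fourier transform of $(\partial_1+\lambda\partial_2)(b\cdot U)-\mu_U$ is supported at the origin, and this distribution is a polynomial. Its pairing with $\phi(\cdot/R)$ is $O(R)$ as $R\to\infty$, for every test function $\phi$. Hence the polynomial is zero.
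\end{proof}

\begin{proposition}\label{p:rigid}
If $d\ge4$, assume \eqref{canc}. Then $Q$-almost every $U$ is a shear flow.
\end{proposition}

\begin{proof}
First we note that \eqref{canc} is automatic for $d\le3$. For $d=2$ it is empty. For $d=3$, let $M\ne0$ belong to the intersection. Then $\xi\mapsto\bA(\xi)^\dagger(M,0)$ is a continuous and nowhere vanishing tangent field on $\mathbb S^2$, which is impossible.

Consider the homogeneous matrix polynomial
\[
\bB(\xi):=\det\big(\bA(\xi)^T\bA(\xi)\big)\,\big(I-\bA(\xi)\bA(\xi)^\dagger\big).
\]
It satisfies $\bB(\xi)\bA(\xi)=0$, and $\ker\bB(\xi)=\im\bA(\xi)$ for $\xi\ne0$. Thus $\bB(\partial)M_U\,\mu_U=\bB(\partial)\cA U=0$. We apply Proposition \ref{p:poly} to the components of $\bB(\xi)M_U$. For $Q$-almost every $U$ we obtain
\[
M_U\in\im\bA(\xi)\qquad\text{for all }\xi\in L_U\setminus\{0\}.
\]
The last component of $M_U$ is zero because $\div U=0$. Therefore \eqref{canc} gives $\dim L_U\le2$.

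Next we exclude $\dim L_U=2$. Fix $\rho\in\mathcal K$ and apply Lemma \ref{l:ergodic} to $H(U):=(U*\rho*\rho)(0)$. For $Q$-almost every $U$,
\begin{equation}\label{refl}
\lim_{S\to\infty}\Av_S\,(U_\ell)_\ell(y)=\bar H(U)\qquad\text{for $\mu_U$-almost every }y .
\end{equation}
Fix such a $U$ and suppose that $\dim L_U=2$. With $b,\lambda$ from Lemma \ref{l:CR}, set
\[
v:=b\cdot U,\qquad v_0:=b\cdot\bar H(U),\qquad\mathcal L:=\partial_1+\lambda\partial_2 .
\]
Then $\mathcal L(v_\ell^2)=2v_\ell(\mu_U)_\ell$. Since $\rho$ is even, for any test function $\phi$ we have
\[
\langle\mathcal L(v_\ell^2),\phi\rangle=2\int(\phi v_\ell)_\ell\,d\mu_U=2\int\phi\,(v_\ell)_\ell\,d\mu_U+O(\ell).
\]
Averaging over scales and using \eqref{refl}, we get $\mathcal L(v^2)=2v_0\mu_U=2v_0\mathcal Lv$. In other words,
\[
\mathcal L\big((v-v_0)^2\big)=0 .
\]
The function $(v-v_0)^2$ is bounded and depends only on $(x_1,x_2)$, and $\mathcal L$ is elliptic in these variables. By the Liouville theorem it equals a constant $\beta^2$. Hence $v=v_0+\beta\chi$, where $\chi$ takes values in $\{-1,1\}$, and
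\[
\beta\,\partial_1\chi+\beta\lambda\,\partial_2\chi=\mu_U .
\]
In particular $\beta\ne0$. Taking imaginary parts, we find $\partial_e\chi=0$ for $e:=(\operatorname{Im}\beta)\,e_1+\operatorname{Im}(\beta\lambda)\,e_2$. This vector of $L_U$ is not zero, since $\lambda\notin\R$. But then $\partial_e\mu_U=0$, against the definition of $L_U$.

We conclude that $U$ depends on a single variable $x\cdot\nu$. Since $\div U=0$, the component $U\cdot\nu$ is constant.
\end{proof}

\subsection{Vanishing of the flux}\label{s:vanishing}

\begin{proof}[Proof of Theorem \ref{t:flux}, {\rm(i)} $\Rightarrow$ {\rm(ii)}]
We may assume $\norm u_{L^\infty}\le1$. Take $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $K$, and set $w:=\zeta u$ and $\mu:=\abs{\cA w}$. By \eqref{leibniz}, Proposition \ref{p:construction} applies to $w$. For small $\ell$ we have $\D_\ell[u]=\D_\ell[w]$ on $K$, so it is enough to estimate $\norm{\D_\ell[w]}_{L^1}$.

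The function $G(U):=\int\Gamma\abs{\D_1[U]}\,dx$ is bounded and continuous on $X$. It vanishes on shear flows, including constants. By Propositions \ref{p:construction} and \ref{p:rigid},
\begin{equation}\label{Gzero}
\lim_{S\to\infty}\Av_S\int G(w^{x,\ell})\,d\mu(x)=0 .
\end{equation}
Fix $\eps>0$ and let $E_\ell:=\{x:\ell\,\Gamma_\ell*\mu(x)\le\eps\}$. Since $\ell\,\D_\ell[w](x+\ell y)=\D_1[w^{x,\ell}](y)$, we have
\[
\int_{\R^d\setminus E_\ell}\abs{\D_\ell[w]}\,dx\le\frac1\eps\int\ell\,(\Gamma_\ell*\mu)\abs{\D_\ell[w]}\,dx=\frac1\eps\int G(w^{x,\ell})\,d\mu(x).
\]
On $E_\ell$ we use Lemma \ref{l:split}. For every $n$,
\[
\int_{E_\ell}\abs{\D_\ell[w]}\,dx\le\frac C\ell\sup_{\abs y\le\ell}\int_{E_\ell}\big(\abs{\delta_yw'}^3+\abs{\delta_yw''}^3\big)\,dx\le\big(C_n\eps^2+C2^{-n}\big)\norm\mu .
\]
By \eqref{Gzero}, the last quantity bounds $\limsup_{S\to\infty}\Av_S\norm{\D_\ell[w]}_{L^1}$. We conclude by letting first $\eps\to0$ and then $n\to\infty$.
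\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\phi$ be a test function supported in $K\times(0,T)$, with $K\subset\Omega$ compact. By \eqref{besov} and \eqref{leibniz}, for all $\ell\leq1$ and almost every $t$ we have
\[
\norm{\D_\ell[u_t]}_{L^1(K)}\le C\big(1+\norm{A(Du_t)}_{\mathcal M}\big),
\]
with $C$ depending on $K$ and $\norm u_{L^\infty_{x,t}}$ but not on $t$ or $\ell$. The right hand side is integrable in time. By \eqref{DRlimit}, the implication just proved and dominated convergence,
\[
\abs{\langle\D,\phi\rangle}\le\norm\phi_{L^\infty}\lim_{S\to\infty}\int_0^T\Av_S\norm{\D_\ell[u_t]}_{L^1(K)}\,dt=0 .\qedhere
\]
\end{proof}

\subsection{A field with non-trivial flux}
We now show that the flux can survive when a single shear derivative is left uncontrolled.

\begin{proposition}\label{p:example}
There is a bounded divergence-free field $u$ on $\Omega=(0,1)^2$ such that $u_2\in BV(\Omega)$, the derivative $\mu:=\partial_1u_1$ is a probability measure, and for every $\rho\in\mathcal K$
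\[
\lim_{S\to\infty}\Av_S\D_\ell[u]=-\tfrac16\,\mu\qquad\text{in }\mathcal D'(\Omega).
\]
\end{proposition}

\begin{proof}
\textsc{Step 1: the field.}
For $s\in[0,1)$ with binary digits $s_1,s_2,\dots$, set
\[
\tau(s):=\sum_{j\ge1}s_{j^2}2^{-j},\qquad h(s):=\sum_{j\ge1}s_j2^{-j^2}.
\]
If $s$ is uniformly distributed, then so is $\tau(s)$. The remainder $s-h(\tau(s))$ is made of the digits in non-square positions, so it is independent of $\tau(s)$. Let $\Phi$ be its distribution function. Then
\[
\psi(x):=\abs{\{s<x_2:\tau(s)<x_1\}}=\int_0^{x_1}\Phi(x_2-h(y))\,dy .
\]
We define $u:=(\partial_2\psi,-\partial_1\psi)$, that is
\[
u_1(x)=\mathbf 1_{\{\tau(x_2)<x_1\}},\qquad u_2(x)=-\Phi(x_2-h(x_1)).
\]
The measure $\mu=\partial_1u_1=-\partial_2u_2$ is the image of the Lebesgue measure under $s\mapsto(\tau(s),s)$. Both its marginals are the Lebesgue measure.

The function $h$ is non-decreasing. Its derivative is purely atomic, because the $j$-th digit is a step function with variation at most $2^j$. Hence $\partial_1u_2\ge0$ and $u_2\in BV(\Omega)$. Since $\int_0^1u_2\,dx_2=h(x_1)+\text{const}$, the measure $\partial_1u_2$ is concentrated on countably many vertical lines. On each of them it has a bounded density, namely the jump of $u_2$.

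\textsc{Step 2: a formula for the flux.}
Write $\delta=\delta_{\ell z}$ and assume $B_\ell(x)\subset\Omega$. We have $(\delta u_1)^3=\delta u_1$ and $\int\nabla\rho\cdot\delta u\,dz=0$. Therefore
\begin{equation}\label{formula}
4\ell\,\D_\ell[u](x)=\int\partial_2\rho\;\delta u_2\,\big((\delta u_1)^2-1\big)\,dz+\int\nabla\rho\cdot\delta u\,(\delta u_2)^2\,dz .
\end{equation}
Each term contains a factor $\delta u_2$. Thus, for every open set $O$ with $O+B_\ell\subset\Omega$,
\begin{equation}\label{localbound}
\int_O\abs{\D_\ell[u]}\,dx\le C\abs{Du_2}(O+B_\ell).
\end{equation}
Set $\eps_j:=2^{-j^2}$ and $p_j:=2\eps_{j+1}$. The scales $\ell$ that satisfy
\begin{equation}\label{good}
j\,p_j\le\ell\le\eps_j/j
\end{equation}
for some $j$ have logarithmic density one. By \eqref{localbound}, it suffices to prove that $\D_\ell[u]\to-\mu/6$ along these scales. From now on \eqref{good} holds and $j\to\infty$. Note that $2^j\ell\to0$.

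\textsc{Step 3: the main contribution.}
Divide $\Omega$ into rows $\{b<x_2<b+\eps_j\}$, with $b\in\eps_j\mathbb Z$. On each row the first $j$ digits of $\tau$ are fixed. There $\tau$ is $p_j$-periodic, and over each period it is uniformly distributed in an interval $(c,c+2^{-j})$ with $c\in2^{-j}\mathbb Z$. We call
\[
R:=(c,c+2^{-j})\times(b,b+\eps_j)
\]
the \emph{cell} of the row. It carries all the mass of the row, so $\mu(R)=\eps_j=2^j\abs R$. On either side of the cell, $u_1$ is constant and $\partial_2u_2=0$. Hence $u$ is a shear flow there.

In $R$, the function $u_1$ is $p_j$-periodic in $x_2$, with mean $m(x_1):=2^j(x_1-c)$. The function $\psi(\cdot,b)$ is affine on $(c,c+2^{-j})$, since $(0,b)$ is a union of rows. Moreover,
\[
\psi(x_1,b+kp_j)=\psi(x_1,b)+kp_j\,m(x_1)\qquad\text{for integers }0\le k\le\eps_j/p_j .
\]
Differentiating in $x_1$ and using the monotonicity of $u_2$ in $x_2$, we get
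\[
u_2(x)=\text{const}-2^j(x_2-b)+O(2^jp_j)\qquad\text{in }R.
\]
Let $R_\ell:=\{x:B_\ell(x)\subset R\}$. For $x\in R_\ell$ and $\abs z<1$ it follows that $\delta u_2=-2^j\ell\,(z_2+O(1/j))$. Inserting this into \eqref{formula},
\[
\D_\ell[u](x)=\frac{2^j}4\int z_2\,\partial_2\rho(z)\,\big(1-(\delta u_1)^2\big)\,dz+o(2^j).
\]
Now $1-(\delta u_1)^2=u_1(x)u_1(x+\ell z)+(1-u_1(x))(1-u_1(x+\ell z))$. The function $u_1(x+\ell z)$ has period $p_j/\ell\le1/j$ in $z_2$, with mean $m(x_1)+O(2^j\ell)$. Since $\int z_2\partial_2\rho\,dz=-1$, we obtain
\[
\D_\ell[u]=-\frac{2^j}4\big(u_1m+(1-u_1)(1-m)\big)+o(2^j)\qquad\text{uniformly in }R_\ell .
\]
The bracket has average $\int_0^1(m^2+(1-m)^2)\,dm=2/3$ over $R$, and $\abs{R_\ell}=(1-o(1))\abs R$. Hence
\[
\int_{R_\ell}\D_\ell[u]\,dx=\big(-\tfrac16+o(1)\big)\mu(R),\qquad\int_{R_\ell}\abs{\D_\ell[u]}\,dx\le C\mu(R).
\]
The diameters of the cells tend to zero. Thus the restriction of $\D_\ell[u]$ to the union of the sets $R_\ell$ converges weakly to $-\mu/6$.

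\textsc{Step 4: the remainder.}
Let $O_r$ be the open $r$-neighbourhood in $\Omega$ of the boundaries of the rows and of the vertical sides of the cells. If $x$ belongs neither to $O_\ell$ nor to some $R_\ell$, then $u$ is a shear flow in $B_\ell(x)$, and $\D_\ell[u](x)=0$. By \eqref{localbound}, it remains to check that $\abs{Du_2}(O_{2\ell})\to0$.

The marginals of $\mu$ give $\abs{\partial_2u_2}(O_{2\ell})\le C(\ell/\eps_j+2^j\ell)\to0$. The rows with a given value of $c$ have total height $2^{-j}$. Hence $O_{2\ell}$ meets each vertical line in a set of length at most $C(\ell/\eps_j+2^{-j})$. By Step 1 and dominated convergence, $\abs{\partial_1u_2}(O_{2\ell})\to0$ as well.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:flux}]
Clearly (ii) implies (iii). Suppose that $A$ is not elliptic. Choose an orthonormal basis such that $A(e_1\otimes e_2)=0$. In these coordinates consider $u(x)=(u_1,u_2,0,\dots,0)(x_1,x_2)$ on the unit cube, with $(u_1,u_2)$ from Proposition \ref{p:example}. Every entry of $Du$ except $\partial_2u_1$ is a finite measure, so $A(Du)$ is a finite measure. Away from the boundary, the flux of $u$ equals the planar flux computed with the marginal of $\rho$ on the first two variables. Its averages converge to $-\frac16\partial_1u_1\neq0$, so (iii) fails. This argument does not use \eqref{canc}.
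\end{proof}

\subsection{Longitudinal derivatives and other examples}\label{s:examples}

The counting argument below is analogous to the one for real phase retrieval \cite{BCE06}.

\begin{proof}[Proof of Corollary \ref{c:long}]
Given vectors $e_1,\dots,e_N$, the longitudinal derivatives correspond to the map $A$ with
\[
A(a\otimes\xi)=\big((a\cdot e_k)(\xi\cdot e_k)\big)_{k=1}^N .
\]
For each $k$, any subspace of dimension at least two contains some $\xi\ne0$ orthogonal to $e_k$. Hence \eqref{canc} always holds.

Let $N=2d-2$. Assume that any $d$ of the vectors are linearly independent, and that
\begin{equation}\label{generic}
\det(e_k\cdot e_l)_{k\in I,\,l\notin I}\ne0\qquad\text{for every set $I$ of $d-1$ indices.}
\end{equation}
These conditions exclude the zero sets of finitely many non-trivial polynomials, so they define an open set of full measure. Suppose that $A(a\otimes\xi)=0$ with $a,\xi\ne0$. Every $e_k$ is orthogonal to $a$ or to $\xi$, and each of $a,\xi$ is orthogonal to at most $d-1$ of the vectors. Thus there is a set $I$ of $d-1$ indices such that $\{e_k\}_{k\in I}$ spans $a^\perp$ and $\{e_l\}_{l\notin I}$ spans $\xi^\perp$. If $a\cdot\xi=0$, then $\xi$ is a non-trivial combination of the first family which is orthogonal to the second. This contradicts \eqref{generic}. So $A$ is elliptic, and Theorem \ref{t:main} applies.

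If $N=2d-3$, choose $a\ne0$ orthogonal to $e_1,\dots,e_{d-1}$. Then choose $\xi\ne0$ orthogonal to $a$ and to the remaining $d-2$ vectors. We have $A(a\otimes\xi)=0$, so $A$ is not elliptic, and the field in the previous proof has the required properties.
\end{proof}

\begin{remark}
We check the examples of the introduction.
\begin{enumerate}
\item[i)] If $u\in L^1_tBD_x$, all longitudinal derivatives are in $L^1_t\mathcal M_x$. The symmetric gradient is equivalent to a finite longitudinal family, so it satisfies \eqref{canc}, and so does the full gradient. Both are clearly elliptic.
\item[ii)] Let $B$ be positive definite. The antisymmetric gradient of $Bu$ has symbol $Ba\wedge\xi$. If this vanishes and $a\cdot\xi=0$ with $\xi\neq0$, then $a\cdot Ba=0$, so $a=0$. If $Ba\wedge\xi=M\ne0$, then $\xi$ lies in the $2$-plane determined by $M$. Hence \eqref{ell} and \eqref{canc} hold in every dimension.
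\item[iii)] For $d=3$, a trace-free strain annihilated by the four combinations in the introduction is a multiple of $\operatorname{diag}(1,1,-2)$. The matrix $a\otimes\xi+\xi\otimes a$ has rank one or two, so \eqref{ell} holds. For $d=2$ and $a=(-\xi_2,\xi_1)$, the symbol of $\alpha\,\partial_1u_2-\partial_2u_1$ is $\alpha\xi_1^2+\xi_2^2$.
\end{enumerate}
More generally, \eqref{ell} and \eqref{canc} hold whenever $\bA(\xi)$ is injective on $\C^d$ for all $\xi\in\C^d\setminus\{0\}$. Indeed, the images of $\bA(\xi)$ then have trivial intersection as $\xi\neq0$ ranges over any real $2$-plane \cite{GRVS21}.
\end{remark}

\begin{remark}
These classes are different from one another. Suppose that $A'(Du)$ is a measure for all bounded, compactly supported, divergence-free $u$ such that $A(Du)$ is a measure. The closed graph theorem gives
\[
\norm{A'(Du)}_{L^1}\le C\big(\norm{A(Du)}_{L^1}+\norm u_{L^\infty}\big)
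\]
for smooth divergence-free fields supported in the unit cube. Filling the cube with rescaled copies $n^{-1}u(nx)$ removes the last term. Now take $u=\div\Psi$ with $\Psi$ antisymmetric. By Ornstein's non-inequality, in the form of \cite{KK16}, $A'$ must be a linear function of $A$ on trace-free matrices. In particular, for $d\ge3$ the regularity assumed in Corollary \ref{c:long} is strictly weaker than $BD$, since $2d-2<d(d+1)/2-1$.
\end{remark}

\end{document}
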